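\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corol}[Theorem]{Corollary}
\newtheorem{Hyp}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\A{\mathbf A}

\begin{document}

\title[Regularity of invariant sets by truncation]
{Regularity of invariant sets in damped wave equations:
a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prizzi's theorem that the compact invariant sets of
\[
\epsilon u_{tt}+u_t+\A u=f(x,u)
\]
in $H^1_0(\Omega)\times L^2(\Omega)$ are bounded in
$D(\A)\times H^1_0(\Omega)$. The open set $\Omega\subset\R^3$ is arbitrary,
the elliptic operator $\A$ has measurable coefficients, and $f$ has cubic
growth. The proof consists of three elementary energy estimates and never
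differentiates $f$. It applies to every bounded invariant set, requires only
a local Lipschitz bound on $f$, and gives an estimate which is uniform in
$\epsilon\in\,]0,1]$.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{wave}
\begin{aligned}
\epsilon u_{tt}+u_t+\A u&=f(x,u)&&\text{in }\R\times\Omega,\\
u&=0&&\text{on }\R\times\partial\Omega,
\end{aligned}
\end{equation}
in which $\Omega\subset\R^3$ is open, $0<\epsilon\le1$,
$\A u=\beta(x)u-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}$, and $f$ grows at most
cubically. The equation has no smoothing effect in finite time. Nevertheless,
Prizzi \cite[Theorem 2.7]{P} proved that a solution which is bounded in
$H^1_0\times L^2$ on the whole time axis is bounded in $D(\A)\times H^1_0$,
provided that $u$ is uniformly continuous into $H^1_0$ and $\partial_uf$
satisfies a local H\"older condition. In particular, compact invariant sets
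are bounded in $D(\A)\times H^1_0$. His proof differentiates \eqref{wave} in
time, constructs the evolution system of the linearized equation by Kato's
theorem, and shows, by freezing the coefficients on short intervals, that a
shifted system decays exponentially in two different spaces. For $f$ of class
$C^2$, a second argument makes the bound uniform in $\epsilon$
\cite[Theorem 2.11]{P}.

Earlier, Hale and Raugel \cite{HR} had treated compact invariant sets by
Galerkin decompositions. For global attractors on smooth bounded domains there
are several other methods; see \cite{GT,Z,PZ,CL}. Zelik \cite{Z} and Pata and
Zelik \cite{PZ} decompose the solution by means of auxiliary evolution
equations. Chueshov and Lasiecka \cite{CL} apply a quasi-stability estimate to
a trajectory and its time shift. The most direct of these arguments, those of
\cite{PZ} and \cite{CL}, handle cubic growth by moving the critical term into
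the energy functional. This produces $\partial_{uu}f$, which need not exist
under the hypotheses of \cite[Theorem 2.7]{P}.

We show that the critical term can be left on the right-hand side and
estimated by H\"older's inequality. One argument then proves both theorems of
\cite{P}, with no assumption of uniform continuity on $u$ or of
differentiability on $f$. It uses no linearization, auxiliary problem,
fractional power space, bootstrap or elliptic regularity.

Here is the idea. Let $y$ be the part of $u$ which exceeds a level $k$ in
absolute value, so that $|u|\le k+|y|$. The usual linear energy $E$ of the
difference quotient $w(t)=(u(t+h)-u(t))/h$ satisfies
\[
E'+2\delta E\le Ck^4\|w\|_{L^2}^2
+C\big(\|y(t)\|_{L^6}^2+\|y(t+h)\|_{L^6}^2\big)E .
\]
The first term on the right is controlled by $u_t$ in $L^2$. Testing
\eqref{wave} with $y$ shows that the coefficient of $E$ in the second term is
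small on average when $k$ is large. Gronwall's inequality, started at
$-\infty$, therefore bounds $E$ independently of $h$, and the theorem follows
as $h\to0$.

Most of the ingredients are known. Time shifts are used as in
\cite[Theorem 4.17]{CL}, and the dissipation integral as in \cite{PZ,CL,P}.
The truncation is Stampacchia's \cite{S}, and splitting a critical potential
into a bounded part and a small part is familiar from Brezis and Kato
\cite{BK}. Cut-offs and nonlinear test functions have been applied to wave
equations with nonlinear damping in \cite{K} and \cite{LMHZ}. The closest idea
is Zelik's \cite{Z}: he writes the solution as a more regular part plus a part
which is small on average. Our contribution is to observe that a bounded part
serves as well as a more regular one, and that truncating $u$ itself gives
such a splitting at the cost of one test function (Lemma \ref{tail}).

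Section 2 contains the hypotheses and the statement, and Section 3 the proof.
Section 4 records a consequence for the limit $\epsilon\to0$.

\section{Notation, statements and remarks}

All function spaces are taken over an arbitrary open set $\Omega\subset\R^3$.
We write $\|\cdot\|$ for the norm of $L^2$, and $\langle\cdot,\cdot\rangle$
both for its scalar product and for the pairing of $H^{-1}$ with $H^1_0$.
A prime denotes a time derivative. The assumptions on $\A$ are those of
\cite{P}.

\begin{Hyp}\label{hypA}\
\begin{enumerate}
\item The matrix $(a_{ij}(x))$ is measurable and symmetric, and for a.e.\ $x$
its eigenvalues lie in a fixed interval $[a_0,a_1]\subset\,]0,\infty[$.
\item The function $\beta$ is measurable, and to each $\nu>0$ there
corresponds $b_\nu>0$ such that
\begin{equation}\label{beta}
\int_\Omega|\beta|u^2\,dx\le\nu\|\nabla u\|^2+b_\nu\|u\|^2,
\qquad u\in H^1_0.
\end{equation}
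\item The operator $\A\colon H^1_0\to H^{-1}$ given by
\[
\langle\A u,z\rangle=\int_\Omega\Big(\sum_{ij}a_{ij}u_{x_j}z_{x_i}
+\beta uz\Big)dx
\]
satisfies $\langle\A u,u\rangle\ge\lambda_1\|u\|^2$ for some $\lambda_1>0$.
\end{enumerate}
\end{Hyp}

Put $\|u\|_1^2:=\langle\A u,u\rangle$. By (3) and by \eqref{beta} with
$\nu=a_0/2$, this defines an equivalent norm on $H^1_0$. Put
\[
D(\A):=\{u\in H^1_0:\A u\in L^2\},\qquad
Z_0:=H^1_0\times L^2,\qquad Z_1:=D(\A)\times H^1_0,
\]
where $D(\A)$ carries the norm $\|\A u\|$.

\begin{Hyp}\label{hypf}
The function $f\colon\Omega\times\R\to\R$ is measurable in $x$,
$f(\cdot,0)\in L^2$, and there is $L>0$ such that, for a.e.\ $x$ and all
$r,s\in\R$,
\begin{equation}\label{lip}
|f(x,r)-f(x,s)|\le L(1+r^2+s^2)|r-s|.
\end{equation}
\end{Hyp}

We abbreviate $f(\cdot,u(\cdot))$ to $f(u)$. By H\"older's inequality and the
Sobolev inequality $\|u\|_{L^6}\le C\|\nabla u\|$, the map
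$f\colon H^1_0\to L^2$ is bounded and Lipschitz on bounded sets.

The operator $\mathbf B(u,v):=(v,-(v+\A u)/\epsilon)$, with domain $Z_1$,
generates a $C^0$-semigroup $\mathbf T(t)$ on $Z_0$. Given $g\in C(\R,L^2)$, a
\emph{full solution} of
\begin{equation}\label{lin}
\epsilon w''+w'+\A w=g
\end{equation}
is a function $W\in C(\R,Z_0)$ such that
\[
W(t)=\mathbf T(t-s)W(s)+\int_s^t\mathbf T(t-p)(0,g(p)/\epsilon)\,dp,
\qquad s\le t .
\]
We use two textbook facts about this linear equation; see
\cite[Section 4.1]{CH}.

\begin{itemize}
\item[(L1)] A full solution has the form $W=(w,w')$ with
$w\in C(\R,H^1_0)\cap C^1(\R,L^2)\cap C^2(\R,H^{-1})$. Equation \eqref{lin}
holds in $H^{-1}$, and
\begin{equation}\label{energy}
\big(\epsilon\|w'\|^2+\|w\|_1^2\big)'=-2\|w'\|^2+2\langle g,w'\rangle .
\end{equation}
\item[(L2)] If $g$ is Lipschitz into $L^2$ and $W(s)\in Z_1$, then on
$[s,\infty[$ the function $W$ is continuous into $Z_1$, is of class $C^1$ into
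$Z_0$, and satisfies $W'=\mathbf BW+(0,g/\epsilon)$.
\end{itemize}
(Identity \eqref{energy} is immediate for data as in (L2), and its integrated
form extends to all data by density.)

A full solution $(u,u')$ of \eqref{wave} is a full solution of \eqref{lin}
with $g=f(u)$. A subset of $Z_0$ is \emph{invariant} if it is a union of ranges
of full solutions of \eqref{wave}.

\begin{Theorem}\label{main}
Under Hypotheses \ref{hypA} and \ref{hypf}, let $\epsilon\in\,]0,1]$ and let
$(u,u')$ be a full solution of \eqref{wave} with
\begin{equation}\label{R}
\sup_{t\in\R}\big(\|u(t)\|_1^2+\epsilon\|u'(t)\|^2\big)\le R .
\end{equation}
Then $(u,u')\in C(\R,Z_1)\cap C^1(\R,Z_0)$, the equation
$(u,u')'=\mathbf B(u,u')+(0,f(u)/\epsilon)$ holds in $Z_0$, and
\begin{equation}\label{bound}
\sup_{t\in\R}\big(\|\A u(t)\|^2+\|u'(t)\|_1^2+\epsilon\|u''(t)\|^2\big)
\le\tilde R .
\end{equation}
Here $\tilde R$ is determined by $R$, $a_0$, $a_1$, $\lambda_1$,
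$(b_\nu)_{\nu>0}$, $L$ and $\|f(\cdot,0)\|$. In particular, it is independent
of $\epsilon$.
\end{Theorem}

Applying the theorem to each full solution in an invariant set gives the
following.

\begin{Corol}\label{cor}
Under Hypotheses \ref{hypA} and \ref{hypf}, every bounded invariant subset of
$Z_0$, and hence every compact one, is bounded in $Z_1$. If
$\|u\|_1^2+\epsilon\|v\|^2\le R$ for all its points $(u,v)$, then
$\|\A u\|^2+\|v\|_1^2\le\tilde R$ for all of them.\qed
\end{Corol}

\begin{Rem}
In place of \eqref{lip}, \cite[Theorem 2.7]{P} assumes that $f(x,\cdot)$ is
$C^1$, that $\partial_uf(\cdot,0)\in L^\infty$, and that
\[
|\partial_uf(x,r)-\partial_uf(x,s)|
\le C(1+|r|^{2-\gamma}+|s|^{2-\gamma})|r-s|^\gamma
\]
for some $\gamma\in\,]0,1]$. Taking $s=0$ gives
$|\partial_uf(x,r)|\le L(1+r^2)$, and so \eqref{lip}. The assumptions on $f$ in
\cite[Theorem 2.11]{P} are stronger still. Thus Theorem \ref{main} and
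Corollary \ref{cor} contain Theorems 2.7 and 2.11 and Corollaries 2.9 and 2.12
of \cite{P}.
\end{Rem}

\section{Proof of Theorem \ref{main}}

Fix $\epsilon$ and $u$ as in the theorem. The letters $C$, $C_0$, $C_1$ and
$\delta$ stand for positive constants which depend only on the quantities
listed there; $C$ may change from line to line. For example,
$\|u\|$, $\|\nabla u\|$, $\|u\|_{L^6}$ and $\|f(u)\|$ are at most $C$ at all
times. We begin with the usual dissipation integral.

\begin{Lemma}\label{diss}
One has $\int_\R\|u'\|^2\,dt\le C$.
\end{Lemma}

\begin{proof}
For $z\in H^1_0$ let $\mathcal F(z):=\int_\Omega\int_0^{z(x)}f(x,r)\,dr\,dx$,
so that
\[
\mathcal F(z+\zeta)-\mathcal F(z)
=\int_0^1\langle f(z+\sigma\zeta),\zeta\rangle\,d\sigma .
\]
This formula gives $|\mathcal F(u)|\le C$ and, since
$u\in C(\R,H^1_0)\cap C^1(\R,L^2)$, also
$\mathcal F(u)'=\langle f(u),u'\rangle$. By \eqref{energy}, the function
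$\epsilon\|u'\|^2+\|u\|_1^2-2\mathcal F(u)$ has derivative $-2\|u'\|^2$. Its
absolute value is at most $C$, and the claim follows.
\end{proof}

For $k\ge1$ define
\[
y:=G_k(u),\qquad G_k(r):=\operatorname{sgn}(r)\max\{|r|-k,0\}.
\]
The function $G_k$ is $1$-Lipschitz and vanishes at $0$. Hence $y$ is
continuous into $L^6$, and $y(t)\in H^1_0$ with
$\nabla y=\mathbf 1_{\{|u|>k\}}\nabla u$. Pointwise,
\begin{equation}\label{trunc}
|y|\le|u|\le k+|y|,\qquad |y|\le k^{-2}|u|^3 .
\end{equation}

\begin{Lemma}\label{tail}
For every $\eta>0$ there is $k\ge1$, depending only on $\eta$ and on the
quantities listed in Theorem \ref{main}, such that
\[
\int_s^t\|y(p)\|_{L^6}^2\,dp\le C+\eta(t-s),\qquad s\le t .
\]
\end{Lemma}

\begin{proof}
We test the equation with $y$. Let $\phi:=\langle u',y\rangle$; by \eqref{R},
$|\epsilon\phi|\le C$. We have
\[
\phi(t+h)-\phi(t)=\langle u'(t+h)-u'(t),y(t)\rangle
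+\langle u'(t+h),y(t+h)-y(t)\rangle ,
\]
where $u'\in C^1(\R,H^{-1})$, $\|y(t)\|_1\le C$ and
$\|y(t+h)-y(t)\|\le\|u(t+h)-u(t)\|$. So $\phi$ is locally Lipschitz and
$\phi'\le\langle u'',y\rangle+\|u'\|^2$ a.e. Multiply by $\epsilon$, insert
$\epsilon u''=f(u)-u'-\A u$, and use
\[
\langle\A u,y\rangle\ge a_0\|\nabla y\|^2-\int_\Omega|\beta uy|\,dx,
\qquad |\langle u',y\rangle|\le\|u'\|^2+\|y\|^2 .
\]
The result is
\begin{gather*}
a_0\|\nabla y\|^2\le2\|u'\|^2-\epsilon\phi'+\rho,\\
\rho:=\|y\|^2+\|f(u)\|\,\|y\|+\int_\Omega|\beta uy|\,dx .
\end{gather*}
By Sobolev's inequality,
\begin{equation}\label{test}
\|y\|_{L^6}^2\le C_0\big(2\|u'\|^2-\epsilon\phi'+\rho\big)
\quad\text{a.e.}
\end{equation}
Now \eqref{trunc} gives $\|y\|\le k^{-2}\|u\|_{L^6}^3\le Ck^{-2}$. Hence, by
\eqref{beta}, for every $\nu>0$,
\begin{align*}
\rho&\le Ck^{-2}+\Big(\int_\Omega|\beta|u^2\,dx\Big)^{1/2}
\Big(\int_\Omega|\beta|y^2\,dx\Big)^{1/2}\\
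&\le Ck^{-2}+C(\nu+b_\nu k^{-4})^{1/2}.
\end{align*}
Take $\nu$ small and then $k$ large, so that $C_0\rho\le\eta$ at all times.
Integrating \eqref{test} over $[s,t]$, and using Lemma \ref{diss} and
$|\epsilon\phi|\le C$, we obtain the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $h>0$ put
\[
w(t):=\frac{u(t+h)-u(t)}h,\qquad g(t):=\frac{f(u(t+h))-f(u(t))}h .
\]
Then $(w,w')$ is a full solution of \eqref{lin}. The function
\[
E:=\epsilon\|w'\|^2+\|w\|_1^2+\epsilon\langle w',w\rangle+\tfrac12\|w\|^2
\]
satisfies
\begin{equation}\label{equiv}
\tfrac12\epsilon\|w'\|^2+\|w\|_1^2\le E\le C\big(\|w'\|^2+\|w\|_1^2\big),
\end{equation}
and (L1) and Young's inequality give
\begin{equation}\label{dE}
E'=-(2-\epsilon)\|w'\|^2-\|w\|_1^2+\langle g,2w'+w\rangle
\le-2\delta E+C\|g\|^2 .
\end{equation}
By \eqref{lip} and \eqref{trunc},
\[
|g(t)|\le L\big(5k^2+2y(t)^2+2y(t+h)^2\big)|w(t)| .
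\]
Set $m(t):=\|y(t)\|_{L^6}^2+\|y(t+h)\|_{L^6}^2$. The inequalities of H\"older
and Sobolev yield $\|g\|\le Ck^2\|w\|+Cm\|w\|_1$. Since $m\le C$, we get from
\eqref{equiv} and \eqref{dE}
\begin{equation}\label{key}
E'+(2\delta-C_1m)E\le C_1k^4\|w\|^2 ,
\end{equation}
with $\delta$ and $C_1$ independent of $k$, $h$ and $\epsilon$.

Fix $k$ by Lemma \ref{tail} with $\eta=\delta/(2C_1)$. Then
$\int_s^t(2\delta-C_1m)\,dp\ge\delta(t-s)-C$ for all $s\le t$, and Gronwall's
inequality turns \eqref{key} into
\[
E(t)\le Ce^{-\delta(t-s)}E(s)+Ck^4\int_s^t\|w\|^2\,dp .
\]
As $w(t)$ is the mean of $u'$ over $[t,t+h]$, Jensen's inequality and Lemma
\ref{diss} give $\int_\R\|w\|^2\,dp\le\int_\R\|u'\|^2\,dp\le C$. For fixed $h$
the function $E$ is bounded on $\R$, by \eqref{R}. We let $s\to-\infty$ and
find $E\le C$, so that
\begin{equation}\label{quot}
\|w(t)\|_1^2+\epsilon\|w'(t)\|^2\le C,\qquad t\in\R,\ h>0 .
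\end{equation}

For each $t$, as $h\to0$, we have $w(t)\to u'(t)$ in $L^2$ and
$w'(t)\to u''(t)$ in $H^{-1}$. By \eqref{quot} and weak compactness,
$u'(t)\in H^1_0$, $u''(t)\in L^2$ and
$\|u'(t)\|_1^2+\epsilon\|u''(t)\|^2\le C$. Consequently
$\A u=f(u)-u'-\epsilon u''$ lies in $L^2$ with norm at most $C$ at every time,
which proves \eqref{bound}. Finally, \eqref{quot} shows that $u$ is Lipschitz
into $H^1_0$, so $f(u)$ is Lipschitz into $L^2$. Since $(u(s),u'(s))\in Z_1$
for every $s$, (L2) gives the remaining assertions.
\end{proof}

\begin{Rem}
For a compact invariant set and a fixed $\epsilon$, boundedness in $Z_1$ needs
neither lemma. By Dini's theorem, $\|G_k(u)\|_{L^6}\to0$ uniformly on the set
as $k\to\infty$, so $C_1m\le\delta$ for a suitable $k$. Also
$\|w\|^2\le R/\epsilon$. Then \eqref{key} gives
$E\le C_1k^4R/(\delta\epsilon)$ directly, and one lets $h\to0$ as above.
\end{Rem}

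\section{An application: the parabolic limit}

In \cite[Section 5]{P}, the uniform bound is combined with interpolation to
strengthen the convergence of solutions as $\epsilon\to0$. By Theorem
\ref{main}, that step is valid without any differentiability of $f$.

\begin{Corol}
Under Hypotheses \ref{hypA} and \ref{hypf}, let $(u_n,u_n')$ be full solutions
of \eqref{wave} with $\epsilon=\epsilon_n\to0$, which satisfy \eqref{R} with a
common $R$. Suppose that $u_n\to u$ in $L^2$, locally uniformly in time. Then
$u\in C^1(\R,L^2)$ solves $u'+\A u=f(u)$, and $(u_n,u_n')\to(u,u')$ in $Z_0$,
locally uniformly in time.
\end{Corol}

\begin{proof}
All limits below are locally uniform in time. Apply
$\|z\|_1^2\le\|\A z\|\,\|z\|$ to $z=u_n-u_l$; by \eqref{bound}, $u_n\to u$ in
$H^1_0$. Since $\|\epsilon_nu_n''\|^2\le\epsilon_n\tilde R$, the equation shows
that $u_n'\to f(u)-\A u$ in $H^{-1}$. The functions $u_n'$ are uniformly
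bounded in $H^1_0$ and $\|z\|^2\le C\|z\|_1\|z\|_{H^{-1}}$, so this convergence
holds in $L^2$. Therefore $u\in C^1(\R,L^2)$ and the limit of $u_n'$ is $u'$.
\end{proof}

\end{document}
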